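\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Continuous Limit Theorem for Discrete Riemann Surfaces\\ of Varying Metric and Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Mercat's continuous limit theorem from a fixed flat surface to sequences of polyhedral surfaces with convex or Delaunay faces. If distances are asymptotically at least those of the limit, and the total area at most that of the limit, then limits of discrete holomorphic functions are holomorphic and the discrete Dirichlet problem converges. No bound is required on angles, curvature or genus, and the limit may be any Alexandrov surface of bounded integral curvature. When the surfaces are identified with the limit by homeomorphisms, every holomorphic function is locally such a limit. Examples show that neither the condition on the area nor the one on the faces can be dropped.
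\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the passage from discrete to continuous Riemann surfaces when the surface changes along with its mesh.

Mercat~\cite{Me} attaches a discrete Cauchy--Riemann equation to every \emph{semi-critical} map, that is, to every decomposition of a surface into Euclidean quadrilaterals with orthogonal diagonals. His main theorem says that a limit of discrete holomorphic functions on finer and finer such maps is holomorphic. It assumes that the angles stay away from $0$ and $2\pi$, and that all the maps are drawn in one flat metric with finitely many conic singularities. The second assumption is a strong one. Every discrete conformal structure can be realised by gluing lozenges, but then most vertices are singular. It also prevents the genus from growing, a limitation that Mercat points out.

In a fixed flat metric the subject is now well understood. The planar Dirichlet problem was shown to converge by Chelkak and Smirnov~\cite{CS}, Skopenkov~\cite{Sk} and Werness~\cite{We} under successively weaker regularity assumptions, and by Gurel-Gurevich, Jerison and Nachmias~\cite{GJN} under none; see~\cite{BG,P} for rates. Basok, Chelkak, Laslier and Russkikh~\cite{BCLR} treat general planar harmonic embeddings. Period matrices converge on a fixed polyhedral surface under angle bounds~\cite{BSk,G}. On smooth curved surfaces the cotangent Laplacian has been studied by finite element methods~\cite{Dz,HPW}, most recently by Wasserman~\cite{Wa}, for regular families of triangulations whose metric tensors converge. All these results rely on coordinates in which every face has its true shape, or nearly so.

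We assume no such coordinates. Our surfaces are compared with the limit by continuous maps of degree one, and the comparison involves only macroscopic distances and the total area. Hypotheses of this kind are known in Riemannian geometry as ``volume above, distance below''~\cite{APS}. They say nothing directly about the lengths of the edges, which are what the discrete equation sees. We prove that they nevertheless imply the continuous limit theorem and its converse, provided the faces are convex or satisfy the empty disc condition of Delaunay. This covers all critical maps, the Vorono\"\i/Delaunay maps of all polyhedral surfaces, and Mercat's original setting without its angle bound. The theorem is qualitative and gives no rate.

The main step is to build a discrete substitute for a holomorphic coordinate. Distance-like functions give a map to the plane which is an isometry in the mean, in the spirit of Burago and Ivanov~\cite{BI}. This does not control the short diagonals of thin faces. We show that orthogonality forces thin faces to group into flat pieces of definite shape. On these we use a compactness form of Reshetnyak's rigidity theorem~\cite{Re94}, and we straighten the map along their boundaries. The widths of the corrections are chosen by averaging, as for padded partitions of metric spaces~\cite{CKR}. The final passage to the limit is a discrete compensated compactness argument~\cite{Mu}.

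In Sect.~\ref{sec:def} we give the definitions and three algebraic identities. In Sect.~\ref{sec:lim} we state the theorem, construct the discrete coordinate and conclude the proof. In Sect.~\ref{sec:ex} we treat surfaces of bounded curvature and give the counterexamples.

\section{Discrete Harmonic and Holomorphic Functions}\label{sec:def}

\subsection{First definitions}

A \textbf{semi-critical surface} is a closed connected oriented surface obtained by gluing finitely many simple Euclidean quadrilaterals with orthogonal diagonals, isometrically along their sides. Its vertices are split into two classes $\Gamma$ and $\Gamma^*$, and every side joins the two classes. The diagonals make $\Gamma$ and $\Gamma^*$ into dual graphs. The \textbf{mesh} is the length of the longest side. A \textbf{conic singularity} is a vertex of total angle other than $2\pi$.

We label each face $Q=(x,y,x',y')$ counterclockwise, with $x,x'\in\Gamma$. Let $\ell,\ell^*$ be the lengths of the diagonals $xx'$, $yy'$ in the plane of $Q$. Then $\area Q=\ell\ell^*/2$. With $\rho=\ell^*/\ell$, put
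\[
\nabla f(Q)=\rho^{1/2}\bigl(f(x')-f(x)\bigr),\qquad
\nabla^* f(Q)=\rho^{-1/2}\bigl(f(y')-f(y)\bigr).
\]
A function is \textbf{holomorphic} if $\nabla^*f=i\nabla f$. A function on $\Gamma$ is \textbf{harmonic} at a vertex if $\sum_Q\nabla f\,\nabla g=0$, where $g$ is the indicator of that vertex; likewise on $\Gamma^*$. These are the definitions of~\cite{Me}.

\begin{definition}
A face is \textbf{Delaunay} if each of its vertices $y\in\Gamma^*$ is at distance at least $\max(|yx|,|yx'|)$ from all conic singularities.
\end{definition}

All faces of a Vorono\"\i/Delaunay map, with Vorono\"\i\ vertices $\Gamma^*$, are Delaunay. The Laplacian of $\Gamma$ is then the intrinsic one of Bobenko and Springborn~\cite{BSp}.

\subsection{Summation by parts}

The increments of $g$ around a vertex of $\Gamma$ add up to zero, so for all $f,g$
\begin{equation}\label{eq:parts}
\sum_Q\nabla f\,\nabla^*g=0.
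\end{equation}
Hence holomorphic functions are harmonic on both graphs. With $\langle f\rangle=\frac12(f(x)+f(x'))$ we have
\begin{equation}\label{eq:leib}
\nabla(fg)=\langle f\rangle\nabla g+\langle g\rangle\nabla f.
\end{equation}
For real $u,\chi$ one has $|\nabla(\chi u)|^2=\nabla u\,\nabla(\chi^2u)+u(x)u(x')|\nabla\chi|^2$. If $u$ is harmonic wherever $\chi\ne0$, this gives the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\sum_Q|\nabla(\chi u)|^2\le\sum_Q|u(x)u(x')|\,|\nabla\chi|^2.
\end{equation}
The same identities hold on $\Gamma^*$.

\subsection{Limit metrics}

\begin{definition}
A conformal metric $\lambda|dz|$ with Borel density, on a closed connected Riemann surface $\Sigma$, is \textbf{admissible} if
\begin{itemize}
\item its area $\int\lambda^2$ is finite and its length distance $d$ induces the topology of $\Sigma$;
\item in each closed coordinate disc one can remove countably many open discs, of arbitrarily small total diameter, so that the restriction of $\lambda$ to the remaining set is positive, finite and continuous.
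\end{itemize}
\end{definition}

Smooth metrics, with or without conic singularities, are admissible. So are all metrics of bounded integral curvature (Sect.~\ref{sec:bic}).

\section{Continuous Limit}\label{sec:lim}

\subsection{Statement}

Let $\Sigma$ carry an admissible metric. Let $\Sigma_k$ be semi-critical surfaces, with distances $d_k$ and meshes $\delta_k$, and let $\pi_k:\Sigma_k\to\Sigma$ be continuous maps of degree one. A vertex or a face is \emph{over} a set $K\subset\Sigma$ if it meets $\pi_k^{-1}(K)$.

Let $f_k$ be functions on the vertices over an open set $U$, or only on those of one of the two graphs, and let $f$ be continuous on $U$. We say that $f_k\to f$ \textbf{in measure} if, for every compact $K\subset U$ and every $\eps>0$,
\begin{itemize}
\item the $f_k$ are uniformly bounded over $K$;
\item the total area of the faces over $K$ having a vertex $v$ with $|f_k(v)-f(\pi_kv)|>\eps$ tends to zero.
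\end{itemize}
This is weaker than locally uniform convergence, which is the notion used in~\cite{Me}.

\begin{theorem}\label{th:main}
Let $U\subset\Sigma$ be open. Assume that
\begin{itemize}
\item[\rm(H1)] $\delta_k\to0$;
\item[\rm(H2)] $d(\pi_kp,\pi_kq)\le d_k(p,q)+\eps_k$ for all $p,q\in\Sigma_k$, where $0<\eps_k\to0$;
\item[\rm(H3)] $\limsup\area(\Sigma_k)\le\area(\Sigma)$;
\item[\rm(H4)] for each large $k$, the faces over $U$ are all convex or all Delaunay.
\end{itemize}
Let $B$ be a coordinate disc with closure in $U$. Then the following hold.
\begin{itemize}
\item[\rm(a)] A limit in measure on $U$ of discrete holomorphic functions is holomorphic. A limit in measure of discrete harmonic functions on $\Gamma$ is harmonic.
\item[\rm(b)] Let $h$ be continuous on $\Sigma$. Let $u_k$ be harmonic at the vertices of $\Gamma$ over $B$ and equal to $h\circ\pi_k$ at the others. Then $u_k$ converges in measure on $B$ to the harmonic extension of $h|_{\partial B}$.
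\item[\rm(c)] If the $\pi_k$ are homeomorphisms, the convergences in {\rm(a)} and {\rm(b)} are locally uniform, and every function holomorphic near $\bar B$ is a uniform limit on $\bar B$ of discrete holomorphic functions.
\end{itemize}
\end{theorem}

\begin{remark}
For Mercat's theorem, take $\Sigma_k=\Sigma$ and $\pi_k=\mathrm{id}$, and let $U$ be the complement of a small closed neighbourhood of the singularities. The faces over $U$ are eventually Delaunay, whatever their angles. The singularities themselves are removable for a continuous limit.
\end{remark}

The proof occupies the rest of this section. It is local, so we fix a coordinate $z$ identifying a neighbourhood of the closed unit disc $\bar D$ with a subset of $U$, and write $z_k=z\circ\pi_k$. By (H1) and (H2), the images of the faces have diameters tending uniformly to zero. The letter $C$ denotes absolute constants, and $o(1)$ refers to $k\to\infty$.

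\subsection{Areas and weights}

\begin{lemma}\label{lem:dist}
Let $B$ be a round disc of radius $r$ in a chart $z$. Let $w$ be positive and continuous near $\bar B$, with $w\lambda\ge1$ there outside a family of discs of total diameter at most $\eps$. Let $d^w$ be the length distance of $\pi_k^{-1}(B)$ for the metric multiplied by $w\circ\pi_k$. Then, uniformly in $p,q$,
\[
|z_k(p)-z_k(q)|\le d^w(p,q)+\eps+o(1).
\]
If $r>2\eps$, the area of $\pi_k^{-1}(B)$ for this metric is at least $\pi(r-2\eps)^2-o(1)$.
\end{lemma}

\begin{proof}
Only paths of weighted length at most $2r$ matter, and their lengths in $\Sigma_k$ are bounded. Cut such a path into $O(\eps_k^{-1/2})$ pieces of length at most $\eps_k^{1/2}$. By (H2), the images of the ends of a piece of length $l$ are joined by a curve of $\lambda$-length at most $l+2\eps_k$. The weight varies by $o(1)$ along this curve and along the piece. We obtain a curve from $z_k(p)$ to $z_k(q)$ on which $\int w\lambda|dz|$ exceeds the weighted length of the path by at most $o(1)$. By projection onto its chord, the part of this curve outside the discs has Euclidean length at least $|z_k(p)-z_k(q)|-\eps$. This is the first claim.

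For an angle $\tau$, define
\begin{equation}\label{eq:phi}
\varphi_\tau(p)=\inf_q\bigl[\re(e^{-i\tau}z_k(q))+d^w(p,q)\bigr],\qquad Z=\varphi_0+i\varphi_{\pi/2}.
\end{equation}
Each $\varphi_\tau$ is $1$-Lipschitz for $d^w$ and lies within $\eps+o(1)$ of $\re(e^{-i\tau}z_k)$. So $|\Jac Z|\le1$, and $Z$ has degree one over the concentric disc of radius $r-2\eps-o(1)$. The second claim follows.
\end{proof}

\begin{lemma}\label{lem:area}
The images by $\pi_k$ of the area measures converge weakly to the area measure of $\Sigma$.
\end{lemma}

\begin{proof}
By (H3), it is enough to show that any subsequential limit $m_\infty$ has density at least $\lambda^2$ almost everywhere. In a closed coordinate disc, let $F$ be the complement of a family of discs as in the definition of admissibility. Arc length on their circles is a finite singular measure $\sigma$, so $\sigma(B(z_0,3r))=o(r^2)$ as $r\to0$, for almost every $z_0\in F$. A removed disc meeting $B(z_0,2r)$ does not contain $z_0$, so it contributes to this measure at least the smaller of $r$ and its diameter. Such discs therefore have total diameter $o(r)$. Apply Lemma~\ref{lem:dist} to $B(z_0,r)$ with the constant weight $1/\inf_{F\cap B(z_0,2r)}\lambda$. It gives
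\[
\liminf_{r\to0}\,(\pi r^2)^{-1}m_\infty(\bar B(z_0,r))\ge\lambda(z_0)^2.
\]
The sets $F$ exhaust the disc up to a null set.
\end{proof}

We now absorb $\lambda$ into a weight. Work in a closed disc slightly larger than $\bar D$. Given $j$, let $F_1$ be the complement of discs of total diameter less than $1/j$, with $\lambda|_{F_1}$ positive and continuous, and put $M=\max_{F_1}\lambda^{-1}$. Take a closed set $F_2\supset F_1$ on which $\lambda$ is still positive and continuous, and whose complement has $\lambda$-area less than $1/(jM^2)$. Extend $\min(M,\lambda^{-1})|_{F_2}$ to a continuous function $w_j$ with values in $(0,M]$. Then $w_j\lambda=1$ on $F_1$, and $w_j\lambda\to1$ in $L^2(\Leb)$.

Let $j=j(k)$ tend to infinity slowly. Give $\Omega=\Omega_k=\pi_k^{-1}(D)$ the \textbf{weighted metric}, the flat one multiplied by $w=w_{j(k)}\circ\pi_k$. Let $m$ be its area measure. By the two lemmas and a diagonal choice of $j(k)$:
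\begin{itemize}
\item[(W1)] $|z_k(p)-z_k(q)|\le d^w(p,q)+o(1)$;
\item[(W2)] $(z_k)_*m\to\Leb|_D$ weakly, and $m(\Omega)\to\pi$;
\item[(W3)] $\log w$ varies by $o(1)$ on sets of flat diameter at most $\delta_k^{1/2}$, and $\delta_k^{1/2}\sup w\to0$;
\item[(W4)] for sets $E_k\subset\Omega_k$, we have $m(E_k)\to0$ if and only if $\area(E_k)\to0$.
\end{itemize}
For (W4), arrange that the distribution of $w$ under the flat area converges to that of $\lambda^{-1}$ under $\lambda^2\Leb|_D$. This limit has no atom at $0$, and second moments converge by (W2). These two facts give the two implications.

From now on, distances and derivatives in $\Omega$ are weighted unless we call them flat. By (W3), at the scale of the mesh the two metrics are proportional up to a factor $1+o(1)$. Define $\varphi_\tau$ and $Z$ by \eqref{eq:phi}, and put $\psi_\tau=\varphi_\tau-\re(e^{-i\tau}Z)$. Then $Z-z_k\to0$ and $\psi_\tau\to0$ uniformly.

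\begin{lemma}\label{lem:mean}
The measure $\nu=Z_*m$ tends to $\Leb|_D$ in total variation. Moreover, for every $\tau$,
\[
\int_\Omega\bigl(|1-\Jac Z|+\dist(dZ,SO(2))+|d\psi_\tau|\bigr)\,dm\to0.
\]
\end{lemma}

\begin{proof}
Over a compact subset of $D$, the map $Z$ eventually has degree one. So $\int_{Z^{-1}E}\Jac Z\,dm=\Leb(E)$ for Borel sets $E$ contained in it. As $|\Jac Z|\le1$ and $m(\Omega)\to\pi$, we get the first claim and $\Jac Z\to1$ in the mean. The rows of $dZ$ have norm at most one, so $dZ$ approaches $SO(2)$ in the mean.

For $\chi\in C_c^\infty(D)$ and $\varphi=\varphi_0$ or $\varphi_{\pi/2}$, Stokes' formula gives
\[
\int\chi(Z)\,d\psi_\tau\wedge d\varphi=-\int\psi_\tau\,d(\chi\circ Z)\wedge d\varphi\to0.
\]
Letting $\chi$ increase to $1$, we may omit it. Since $d\varphi_{\pi/2}-*d\varphi_0\to0$ in $L^2$, the form $d\psi_\tau$ is asymptotically orthogonal to $d\varphi_0$ and $d\varphi_{\pi/2}$. Hence
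\[
m(\Omega)\ge\int|d\varphi_\tau|^2dm=m(\Omega)+\int|d\psi_\tau|^2dm+o(1).\qedhere
\]
\end{proof}

\subsection{Tiles}

We first cut the faces into \textbf{parts}.

In the convex case, cut each face along a shorter diagonal into two triangles. Their \emph{base} is this diagonal, their \emph{legs} are sides of the face, and their altitudes make up the other diagonal. Let $\mu_T$ be $m(T)$ times the sum of the uniform probability measures on the base and on the altitude of the triangle $T$.

In the Delaunay case, let $r(p)$ be the smaller of $\delta_k$ and the flat distance from $p$ to the singularities. It is $1$-Lipschitz. The exponential map $\exp_p$ is defined on the closed disc of radius $r(p)$ and is a local isometry inside it. If the diagonal $xx'$ lies in the face, cut along it into triangles with apexes $y$ and $y'$. Define $\mu_T$ as before, carrying the altitude from $y$ into the surface by $\exp_y$, and the other one by $\exp_{y'}$. These two maps agree near the open segment $xx'$, hence on the intersection of their discs. So the two altitudes form a path from $y$ to $y'$. If $xx'$ does not lie in the face, the reflex vertex is, say, $y'$. Then the whole face is one part $T$, with apex $y$. We let $\mu_T$ be $m(T)$ times the sum of the uniform probability measures on the two diagonals, carried by $\exp_y$. In either situation $T$ is star-shaped about its apex $y$, and $T$ and $\mu_T$ lie in the image of the closed disc of radius $r(y)$.

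In all cases $\mu_T$ has mass $2m(T)$. Let $W$ be a Lipschitz map on $\Omega$, with pointwise Lipschitz constant $\lip W$. Integrating along the diagonals and using the Cauchy--Schwarz inequality gives, for the faces over a compact subset of $D$,
\begin{equation}\label{eq:energy}
|\nabla W(Q)|^2+|\nabla^*W(Q)|^2\le(2+o(1))\sum_{T\subset Q}\int(\lip W)^2\,d\mu_T.
\end{equation}
We want $\lip W$ to be nearly at most $1$ for these measures, which are singular with respect to $m$.

Fix a small $\theta>0$, and a finite set $\Theta$ of angles which is $\theta$-dense in the circle. Put $e=\dist(dZ,SO(2))+\sum_{\tau\in\Theta}|d\psi_\tau|$, so that $\int e\,dm\to0$. Below, $\kappa>0$ and $n$ depend only on $\theta$.

\begin{definition}
A \textbf{tile} of size $L$ is a compact set $S\subset\bar B(0,L)\subset\mathbb C$ with a continuous map $\iota:S\to\Omega$, such that
\begin{itemize}
\item $S$ is star-shaped about every point of $B(0,\kappa L)$;
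\item $\partial S$ is a union of at most $n$ arcs, each a graph of slope at most $C\theta$ over some line;
\item inside $S$, the map $\iota$ is a direct local similarity for the flat metric, of ratio $1/w(\iota0)$, and $L/w(\iota0)\le10\delta_k$.
\end{itemize}
The tile \textbf{carries} a part $T$ if $\iota(S)$ contains $T$ and the support of $\mu_T$. It is \textbf{$\beta$-rigid} if there is a direct isometry $R$ of the plane such that, on $S$,
\[
|Z\circ\iota-R|\le\beta L,\qquad|\psi_\tau\circ\iota-\psi_\tau(\iota0)|\le\beta L\quad(\tau\in\Theta).
\]
\end{definition}

By (W3), $\iota$ changes lengths by a factor $1+o(1)$ for the weighted metric. We construct tiles in the flat metric and leave the final rescaling implicit.

\begin{lemma}\label{lem:rigid}
Given $\theta$ and $\beta\in(0,1)$, there is $\xi>0$ such that, for large $k$, every tile with $\int_{(1-\beta/10)S}e\circ\iota\le\xi L^2$ is $\beta$-rigid.
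\end{lemma}

\begin{proof}
Otherwise take non-rigid tiles along $k\to\infty$, rescaled to $L=1$, for which these integrals tend to zero. Their radial functions are uniformly Lipschitz, so along a subsequence they converge to that of a set $S_\infty$. The maps $Z\circ\iota-Z(\iota0)$ and $\psi_\tau\circ\iota-\psi_\tau(\iota0)$ are locally $3$-Lipschitz. We may assume that they converge locally uniformly inside $(1-\beta/10)S_\infty$. The limits of the latter vanish. The limit of the former is holomorphic, and has Jacobian $1$ by the weak continuity of Jacobians, so it is a rotation. The errors are thus $o(1)$ on $(1-\beta/5)S$. Along a radius they grow by at most $3\beta/5$ on the rest of $S$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $K\subset D$ be compact and $0<\beta\le\theta/100$. For large $k$ there is a finite family of $\beta$-rigid tiles carrying all parts of the faces over $K$, except for parts of total measure $m$ at most $C\theta+o(1)$. Their sizes satisfy $\sum L^2\le C(\theta)$, where $C(\theta)$ does not depend on $\beta$.
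\end{lemma}

\begin{proof}[Proof in the convex case]
Consider a part of base $h$ and height $p$. The foot of its altitude lies on its base, and its face has area at least $h^2/2$.

If $p\le\theta h$, the part has at most $\theta$ times the area of its face, and we discard it. If $\theta h<p<h/\theta$, the part itself is a tile. Otherwise we call it a \emph{needle}, of \emph{aperture} $s=h/p\le\theta$. The angle at its apex is at most $s$, and its legs have lengths between $p$ and $p\sqrt{1+s^2}$. Needles glued along their legs form maximal chains, which are linear or cyclic. A chain of total aperture at least $\theta^3$ can be cut into blocks of consecutive needles, each of total aperture between $\theta^3$ and $2\theta$.

\emph{A block is a tile.} Develop it in the plane, scaled so that its first leg is $[-1,1]$ and the first needle lies above it. All legs have length $2+O(\theta^2)$ and are within an angle $2\theta$ of the horizontal. From one leg to the next, one end stays fixed. The other moves upwards along a base, within an angle $2\theta$ of the vertical. The total length of the bases is between $\theta^3$ and $5\theta$. So the last leg crosses the vertical axis at a height $c\in[\theta^3/3,5\theta]$. The two extreme legs and the two lines of bases form a simple polygon, and by degree the developing map is a bijection onto the region it bounds. The disc of centre $ic/2$ and radius $c/4$ lies on the inner side of the line through each edge. Hence the region is star-shaped about every point of this disc. Its boundary consists of at most four arcs of the required kind.

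\emph{Chains of total aperture less than $\theta^3$ are negligible.} If $l$ is the length of any of its legs, such a chain has area at most $\theta^3l^2$.

Suppose that it is linear, and take for $l$ an extreme leg. This is also a leg of a part which is not a needle, with base $h'$ and height $p'<h'/\theta$. Thus $l\le p'+h'\le2h'/\theta$, and the face containing that part has area at least $\theta^2l^2/8$. A face is used at most four times in this way, so these chains have total measure at most $C\theta$.

Suppose that it is cyclic. Its bases form at most two loops, of total length $H\le2\theta^3l$, and its area is at least $lH/3$. By Stokes' formula, the integral of $d\varphi_0\wedge d\varphi_{\pi/2}$ over the chain is at most $CH^2$, in weighted units. So the mean of $\Jac Z$ on the chain is at most $C\theta^3\le1/2$. By Lemma~\ref{lem:mean}, these chains have total measure $o(1)$.

Keep the tiles which contain a part of a face over $K$. They have disjoint interiors and areas at least $\pi\kappa^2L^2$, so $\sum L^2\le C(\theta)$. By Lemma~\ref{lem:rigid}, those which are not rigid have total measure at most $C\xi^{-1}\int e\,dm=o(1)$.
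\end{proof}

\begin{proof}[Proof in the Delaunay case]
For a non-singular point $p$ over a compact neighbourhood of $K$ in $D$, put
\[
S_p=\bigcup_{|v|\le\theta r(p)}\bar B\bigl(v,r(\exp_pv)\bigr).
\]
The radii of these discs lie between $(1-\theta)r(p)$ and $(1+\theta)r(p)$, so they all contain $B(0,r(p)/2)$. Their exponential maps agree on the overlaps and define $\iota=\exp_p$ on $S_p$. The radial function of $S_p$ is a supremum of $C\theta r(p)$-Lipschitz functions of the angle. Hence $S_p$ is a tile of size $2r(p)$, with $\kappa=1/4$ and $n\le C/\theta$.

\emph{Most of these tiles are rigid.} Let $\beta'=\beta/10$, $v\in(1-\beta')S_p$ and $q=\exp_pv$. By convexity, $B(v,\beta'r(p)/2)$ lies in one of the discs. Hence
\[
\beta'r(p)/2\le r(q)\le3r(p),\qquad|v|\le4r(q)/\beta'.
\]
Reversing a geodesic segment is an involution which preserves the measure $dp\,dv$; in flat charts it is $(p,v)\mapsto(p+v,-v)$. Therefore, using (W3),
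\[
\int r(p)^{-2}\int_{(1-\beta')S_p}e(\exp_pv)\,dv\,dm(p)\le C\beta^{-2}\int e\,dm\to0.
\]
Call $p$ \emph{good} if $S_p$ is $\beta$-rigid. By Lemma~\ref{lem:rigid}, all points are good outside a set of measure $o(1)$.

\emph{Selection.} Shrink each part about its apex by the ratio $\theta/4$. If the shrunken copy contains no good point, discard the part. The copies have disjoint interiors, so the discarded measure is $\theta^{-2}o(1)$. In each remaining copy choose a good point $q$. Go through these points by decreasing $r(q)$, and select $q$ whenever the flat ball $B(q,\theta r(q)/8)$ misses the balls already selected. Every $q$ is then within $\theta r(p)/4$ of a selected point $p$ with $r(p)\ge r(q)$. The corresponding apex is within $\theta r(q)/2$ of $q$, hence within $\theta r(p)$ of $p$. So $S_p$ carries the part.

A selected ball is the image of $B(0,\theta L/16)$. By rigidity, its image under $Z$ contains a disc of radius $\theta L/20$. As $|\Jac Z|\le1$ and the balls are disjoint, $\sum L^2\le C\theta^{-2}$.
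\end{proof}

\subsection{Straightening}

\begin{proposition}\label{prop:W}
There are $16$-Lipschitz maps $W_k:\Omega_k\to\mathbb C$ such that $W_k-z_k\to0$ uniformly and, for every compact $K\subset D$,
\begin{equation}\label{eq:short}
\sum_{Q\text{ over }K}\bigl(|\nabla W_k|^2+|\nabla^*W_k|^2-4m(Q)\bigr)_+\to0.
\end{equation}
\end{proposition}

\begin{proof}
By a diagonal argument, it is enough to fix $K$ and $\theta$ and to bound the sum by $C\theta+o(1)$. Let $N$ be a large integer, to be chosen in terms of $\theta$, and put $\beta=3^{-N-3}$. Take the tiles of Lemma~\ref{lem:cover} and assign each carried part to one tile carrying it.

\emph{Crowded tiles.} Call a tile crowded if the disc $\Delta=B(Z(\iota0),10L)$ has $\nu(\Delta)>2\Leb(\Delta)$. By Vitali's covering lemma, the union of such discs has $\nu$-measure at most $10\|\nu-\Leb|_D\|=o(1)$. Discard the crowded tiles and the parts assigned to them. Number the other tiles so that $L_1\ge L_2\ge\cdots$.

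\emph{A map for each boundary arc.} Let $\gamma$ be one of the arcs of a tile. For some $\tau\in\Theta$, the curve $R(\gamma)$ is a graph of slope at most $C\theta$ over the direction $\tau$. Parametrise it by a $(1+C\theta)$-Lipschitz map $G$ with $\re(e^{-i\tau}G(s))=s$, and extend $G$ by constants to all of $\mathbb R$. The map
\[
V_\gamma=G\bigl(\varphi_\tau-\psi_\tau(\iota0)\bigr)
\]
is $(1+C\theta)$-Lipschitz on the whole of $\Omega$. For $v\in\gamma$, rigidity shows that the argument of $G$ at $\iota v$ is within $2\beta L$ of $\re(e^{-i\tau}Rv)$. Hence $|V_\gamma-Z|\le4\beta L$ on $\iota(\gamma)$.

\emph{A map for each interior.} Let $v\in S$ be at distance more than $8\beta L$ from $\partial S$. We claim that $v$ is the only preimage of $\iota v$. By rigidity the fibre lies in $\bar B(v,2\beta L)$, so it is finite. If $v'$ belongs to it, there is a direct isometry $g$ with $g(v)=v'$ and $\iota\circ g=\iota$ near $v$. By continuation this identity holds on $B(v,4\beta L)$. So $g$ permutes the fibre and fixes its barycentre. Since $\iota$ is injective near that point, $g$ is the identity. Thus $R\circ\iota^{-1}$ is well defined, and locally $(1+o(1))$-Lipschitz, on the image of the set of such $v$.

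\emph{Gluing.} Choose an integer $i$ with $3\le i\le N+2$ and put $t_a=3^i\beta L_a\le L_a/3$. We make an ordered list of triples $(I_j,O_j,V_j)$, running through the tiles in order. For tile $a$ we first list, for each of its arcs $\gamma$,
\[
I_j=\{\dist(\cdot,\iota\gamma)<t_a\},\qquad O_j=\{\dist(\cdot,\iota\gamma)\le2t_a\},\qquad V_j=V_\gamma,
\]
and then $I_j=O_j=\iota(S_a)$, $V_j=R_a\circ\iota^{-1}$. Put
\[
E_j=I_j\setminus\bigcup_{j'<j}O_{j'}.
\]
The frontier of $\iota(S_a)$ lies in $\iota(\partial S_a)$. So the sets $E_j$ are open, and if $j$ belongs to tile $a$, the distance from $E_j$ to the complement of $O_j$ is at least $t_a$. In particular $E_j$ is at distance at least $t_a$ from all later sets $E_{j'}$. In the case $O_j=\iota(S_a)$, the map $V_j$ is defined on the $t_a$-neighbourhood of $E_j$, because $t_a\ge27\beta L_a$.

On $E_j$ the difference $V_j-Z$ is bounded by $5t_a$ and is $3$-Lipschitz. For an interior this follows from the local estimate at distances less than $t_a$, and from the bound $\beta L_a$ at larger distances. As $t_a$ is non-increasing in $a$, these differences form a $10$-Lipschitz function on $\bigcup E_j$. Extend its real and imaginary parts to $\Omega$ with the same Lipschitz constant and the same bound $5t_1=o(1)$. Adding $Z$, we obtain a $16$-Lipschitz map $W$ with $W-z_k\to0$ and
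\[
\lip W\le1+C\theta\quad\text{on }\bigcup E_j.
\]

\emph{Choice of $i$.} Let $\mu_a$ be the sum of the $\mu_T$ over the parts assigned to tiles $b\ge a$. Consider a point of a tile $b$ outside $\bigcup E_j$. Looking at the first $O_j$ containing it, we see that it lies in the zone $O_j\setminus I_j$ of an arc of some tile $a\le b$.

For a fixed arc of tile $a$, the $N$ zones given by the different $i$ are disjoint, and lie within $L_a$ of the tile. A part assigned to a tile $b\ge a$, whose measure charges one of them, lies within $5L_a$ of the centre of tile $a$. Since that tile is not crowded, the $N$ zones have total $\mu_a$-measure at most
\[
2\nu\bigl(B(Z(\iota0),10L_a)\bigr)\le400\pi L_a^2.
\]
Sum over the arcs and the tiles. For some $i$, the measures of all assigned parts give total mass at most $400\pi nC(\theta)/N$ to the complement of $\bigcup E_j$. Choose $N$ so that this is at most $\theta$ and $\beta\le\theta/100$.

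Thus $\lip W\le1+C\theta$ outside a set of mass $C\theta+o(1)$ for $\sum\mu_T$, and $\lip W\le16$ everywhere. Inequality \eqref{eq:energy} gives the required bound.
\end{proof}

\subsection{The discrete coordinate}

Write $W=W_k$, and let $z_Q$ be the value of $z_k$ at a vertex of $Q$. For a smooth function $\phi$ on $D$, put $\phi_k=\phi\circ W$, extended by zero when $\phi$ has compact support. Over compact sets, \eqref{eq:energy} gives $|\nabla W|^2+|\nabla^*W|^2\le Cm(Q)$, and Taylor's formula gives
\[
\nabla\phi_k=d\phi_{z_Q}(\nabla W)+o(|\nabla W|),\qquad
\nabla^*\phi_k=d\phi_{z_Q}(\nabla^*W)+o(|\nabla^*W|).
\]

\begin{proposition}\label{prop:CR}
For every compact $K\subset D$,
\begin{equation}\label{eq:CR}
\sum_{Q\text{ over }K}|\nabla^*W-i\nabla W|^2\to0,\qquad
\sum_{Q\text{ over }K}\bigl||\nabla W|^2-2m(Q)\bigr|\to0.
\end{equation}
For $\chi\in C_c(D)$ and smooth $\phi,\psi$,
\begin{equation}\label{eq:wedge}
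\sum_Q\chi(z_Q)\,\nabla\phi_k\,\nabla^*\psi_k\to\int\chi\,d\phi\wedge d\psi.
\end{equation}
\end{proposition}

\begin{proof}
Let $A(Q)=\frac12\im(\overline{\nabla W}\,\nabla^*W)$ be the signed area of the quadrilateral with vertices $W(x)$, $W(y)$, $W(x')$, $W(y')$. Let $\mathcal A$ be a subsequential limit of the measures $\sum A(Q)\delta_{z_Q}$. For real $\phi,\psi$ we have
\begin{equation}\label{eq:signed}
\tfrac12(\nabla\phi_k\nabla^*\psi_k-\nabla\psi_k\nabla^*\phi_k)=\Jac(\phi,\psi)(z_Q)\,A(Q)+o(m(Q)).
\end{equation}
If $\phi$ has compact support, the left side sums to zero by \eqref{eq:parts}. Taking $\psi=\re z$ and $\psi=\im z$ shows that $\mathcal A=c\,\Leb$ for a constant $c$.

To compute $c$, take $\phi=\sigma(\re z)$ and $\psi=\sigma(\im z)$, where $\sigma$ increases smoothly from $0$ to $1$ on $[-\frac14,\frac14]$ and is constant on either side. Sum \eqref{eq:signed} over the faces over the square $[-\frac12,\frac12]^2$. The right side tends to $c$. The left side is the signed area enclosed by the polygonal image, under $(\phi_k,\psi_k)$, of the boundary cycle of this union of faces. The map $z_k$ sends that cycle within $o(1)$ of the boundary of the square, and winds it once around $0$, since $\pi_k$ has degree one. Each edge of the cycle is therefore sent by $(\phi_k,\psi_k)$ into a side of $[0,1]^2$, and the polygon winds once around that square. So $c=1$.

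Let $\mathcal E=|\nabla W|^2+|\nabla^*W|^2$. Since $|\nabla^*W-i\nabla W|^2=\mathcal E-4A$, we have on each face
\[
|\nabla^*W-i\nabla W|^2+(4m-\mathcal E)_+=(\mathcal E-4m)_++4(m-A).
\]
Summed against $\chi(z_Q)\ge0$, the right side tends to zero by \eqref{eq:short} and (W2). This proves \eqref{eq:CR}.

Let $\mathcal N$ be a subsequential limit of $\sum(\nabla W)^2\delta_{z_Q}$. By \eqref{eq:CR}, the sum in \eqref{eq:wedge} tends to
\[
\int\chi\,d\phi\wedge d\psi+i\int\chi\,\partial\phi\,\partial\psi\,d\mathcal N-i\int\chi\,\bar\partial\phi\,\bar\partial\psi\,d\bar{\mathcal N}.
\]
Take $\phi$ of compact support, $\chi=1$ near that support, and $\psi=z$ or $z^2$. By \eqref{eq:parts} we get $\int\partial\phi\,d\mathcal N=\int z\,\partial\phi\,d\mathcal N=0$. The first identity applied to $z\phi$ then gives $\int\phi\,d\mathcal N=0$. So $\mathcal N=0$.
\end{proof}

\begin{corollary}\label{cor:ibp}
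Let $f_k$ be harmonic on $\Gamma$ over $D$, and converge in measure to $f$. Then $\sum|\nabla f_k|^2$ is bounded over compact sets and, for $\chi\in C_c^\infty(D)$ and smooth $\psi$,
\[
\sum_Q\chi(z_Q)\,\nabla f_k\,\nabla^*\psi_k\to-\int f\,d\chi\wedge d\psi.
\]
For functions on $\Gamma^*$ one has likewise $\sum\chi(z_Q)\,\nabla\psi_k\,\nabla^*f_k\to\int f\,d\chi\wedge d\psi$.
\end{corollary}

\begin{proof}
The bound is \eqref{eq:cacc}, for the real and imaginary parts, with a cutoff of the form $\chi_k$. Expand $\sum\nabla(\chi_kf_k)\nabla^*\psi_k=0$ by \eqref{eq:leib}. The bound allows us to replace $\langle\chi_k\rangle$ by $\chi(z_Q)$. As $|\nabla\chi_k\nabla^*\psi_k|=O(m(Q))$, (W4) allows us to replace $\langle f_k\rangle$ by $f(z_Q)$. Now apply \eqref{eq:wedge}.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of {\rm(a)}]
If $f_k$ is holomorphic, then
\begin{equation}\label{eq:dz}
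\nabla f_k\,\nabla^*W-\nabla W\,\nabla^*f_k=\nabla f_k\,(\nabla^*W-i\nabla W).
\end{equation}
Sum against $\chi(z_Q)$. The right side tends to zero by \eqref{eq:CR}, and the left side tends to $-2\int f\,d\chi\wedge dz$ by Corollary~\ref{cor:ibp}. So $f$ is holomorphic, by Weyl's lemma.

Let $u_k\to u$ be harmonic on $\Gamma$. Write $W=W^1+iW^2$, and let $\partial_1,\partial_2$ be the real partial derivatives. By \eqref{eq:CR},
\[
0=\sum\nabla u_k\,\nabla\chi_k
=\sum\nabla u_k\bigl(\partial_1\chi(z_Q)\,\nabla^*W^2-\partial_2\chi(z_Q)\,\nabla^*W^1\bigr)+o(1).
\]
By Corollary~\ref{cor:ibp}, the right side tends to $-\int u\,(\partial_1^2+\partial_2^2)\chi$. So $u$ is harmonic.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Choose $D$ concentric with $B$ and slightly larger. By the maximum principle, we may assume that $h$ is the real part of a polynomial $h+i\tilde h$ near $\bar B$, and that the boundary values are those of $h_k=h\circ W$. Put $v_k=u_k-h_k$ over $B$, and $v_k=0$ elsewhere. These functions are uniformly bounded. By harmonicity and \eqref{eq:parts},
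\[
\sum|\nabla v_k|^2=-\sum\nabla v_k\,\nabla h_k=\sum\nabla v_k\,(\nabla^*\tilde h_k-\nabla h_k).
\]
The last factor tends to zero in $\ell^2$ by \eqref{eq:CR}. Hence $\sum|\nabla v_k|^2\to0$. Expanding $\sum\nabla(v_k^2\overline W)\,\nabla^*W=0$ gives
\[
\sum\langle v_k^2\rangle\,\overline{\nabla W}\,\nabla^*W=-\sum\langle\overline W\rangle\,\nabla(v_k^2)\,\nabla^*W\to0.
\]
By \eqref{eq:CR}, the left side is $2i\sum\langle v_k^2\rangle m(Q)+o(1)$. With (W4), this shows that $v_k\to0$ in measure.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
We first prove equicontinuity by the classical length--area argument. Let $u_k$ be real and harmonic on $\Gamma$ near $\bar B(z_0,s_1)$, with $\sum|\nabla u_k|^2\le E$ there. Let $s_0<t<s_1$. Draw the edges of $\Gamma$ inside the quadrilaterals, and take the faces of $\Gamma$ dual to the vertices $y$ with $|W(y)-z_0|<t$. Their union covers $z_k^{-1}B(z_0,s_0/2)$ and lies in a topological disc. Its boundary therefore contains a closed path of $\Gamma$ enclosing $z_k^{-1}B(z_0,s_0/2)$. By the maximum principle, the oscillation $\omega_k$ of $u_k$ on this set is at most the sum of $|u_k(x')-u_k(x)|$ over the faces on which $|W(y)-z_0|$ and $|W(y')-z_0|$ are separated by $t$.

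Let $g$ be $\log|z-z_0|$ truncated to $[\log s_0,\log s_1]$. Integrating against $dt/t$ gives
\[
\omega_k\log\frac{s_1}{s_0}\le\sum|\nabla u_k|\,|\nabla^*(g\circ W)|\le C\Bigl(E\log\frac{s_1}{s_0}\Bigr)^{1/2}+o(1).
\]
So $\limsup\omega_k$ tends to zero with $s_0$. The same holds on $\Gamma^*$. By Lemma~\ref{lem:area}, the area over any small disc is bounded below. Hence convergence in measure of harmonic functions is locally uniform.

Now let $F$ be holomorphic near $\bar B$. Solve the Dirichlet problem on $\Gamma$ with data $F$ in a slightly larger disc. The solutions $f_k$ converge locally uniformly to $F$. The increments $i\rho(f_k(x')-f_k(x))$ on the edges $(y,y')$ have zero circulation around each vertex of $\Gamma$ in that disc. As $\pi_k$ is a homeomorphism, they have a primitive on $\Gamma^*$ over an intermediate disc. This extends $f_k$ to a holomorphic function. We normalise it to equal $F(0)$ at a vertex of $\Gamma^*$ tending to the centre.

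Since $|\nabla^*f_k|=|\nabla f_k|$, the restrictions to $\Gamma^*$ are equicontinuous. Let $F^*$ be a subsequential limit. Identity \eqref{eq:dz} and Corollary~\ref{cor:ibp} give $\bar\partial(F+F^*)=0$. The companion identity
\[
\nabla f_k\,\nabla^*\overline W+\nabla\overline W\,\nabla^*f_k=\nabla f_k\,\overline{(\nabla^*W-i\nabla W)}
\]
gives $\partial(F^*-F)=0$. So $F^*-F$ is constant, and it vanishes by the normalisation.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Bounded curvature}\label{sec:bic}

We use the following classical facts~\cite{AZ,Re93}; see also~\cite{Tr}. Let polyhedral distances on a closed surface converge uniformly to a distance $d$ inducing its topology. Suppose that their total absolute curvatures $\sum_v|2\pi-\theta_v|$ are bounded, where $\theta_v$ is the angle at $v$. Then $d$ has bounded integral curvature, and the areas converge. Moreover, every metric of bounded integral curvature on a closed oriented surface is the length distance of a conformal metric $\lambda|dz|$ of finite area, where $\log\lambda$ is locally a difference of subharmonic functions.

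Such a metric is admissible. Indeed, by Cartan's theorem a subharmonic function is finite and continuous when restricted to the complement of an open set of arbitrarily small capacity, and such a set is covered by discs of small total diameter~\cite{La}. We obtain:

\begin{corollary}
Let flat metrics with conic singularities on a closed oriented surface, of bounded total absolute curvature, converge uniformly to a distance inducing its topology. On any critical or Vorono\"\i/Delaunay maps of these metrics with mesh tending to zero, all the conclusions of Theorem~\ref{th:main} hold.
\end{corollary}

\begin{remark}
Let $\Sigma_k\subset\mathbb R^3$ be polyhedral surfaces in shrinking neighbourhoods of a smooth closed surface $\Sigma$, and let $\pi_k$ be the nearest point projection. Then (H2) is automatic. If $\pi_k$ has degree one and the areas converge, the intrinsic Delaunay Laplacians satisfy (a) and (b) as the mesh tends to zero, for any shapes of the triangles and any genus.
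\end{remark}

\subsection{The hypotheses are needed}

An area-preserving affine stretch of a torus shows that (H2) cannot be dropped. The other two geometric hypotheses are needed even when distances converge from both sides.

\begin{proposition}\label{prop:sharp}
Let $\Sigma$ be the flat square torus of area one. Conclusion {\rm(a)} fails for some sequence satisfying {\rm(H1)} and {\rm(H4)} with $\limsup\area\Sigma_k\le A$, for any given $A>1$. It also fails for some sequence satisfying {\rm(H1)} and {\rm(H3)} but not {\rm(H4)}. In both cases the $\pi_k$ can be taken to be homeomorphisms under which the distances converge uniformly to $d$.
\end{proposition}

\begin{proof}
\emph{Excess of area.} Let $g=dx^2+dy^2$ and $g'=dx^2+A^2dy^2$. Choose finitely many closed straight lines such that the ends of each shortest segment are within $1/j$ of the ends of a segment of nearly the same length on one of them. Define a weight equal to $|v|_g/|v|_{g'}$ on a line of direction $v$, to the least of these values at a crossing, and to $1$ elsewhere. It is lower semicontinuous. Lengths for $g'$ multiplied by this weight are at least lengths for $g$, and the resulting distance is within $O(A/j)$ of $d$. Approximate the weight from below by an increasing sequence of smooth positive ones. By lower semicontinuity of length, their distances converge uniformly to this distance. We obtain smooth metrics $g_j\le g'$, conformal to $g'$, whose distances tend to $d$.

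Approximate each $g_j$ by polyhedral metrics in the bi-Lipschitz sense, and take fine Vorono\"\i/Delaunay maps. By Theorem~\ref{th:main}(c), the function $x+iAy$ is a limit of discrete holomorphic functions on a fixed disc. A diagonal sequence has the required properties, and $x+iAy$ is not holomorphic on $\Sigma$.

\emph{Non-convex faces.} Tile the torus by squares of side $\delta$ with horizontal and vertical diagonals. In each square, move the left vertex $v$ to the right along the diagonal, to a point $v'$. The square becomes a kite whose left sides have length $\delta'<\delta$, and whose horizontal diagonal has length $\ell'$. Along the two left sides insert a symmetric non-convex face, with tip $v$, reflex vertex $v'$, outer sides $\delta$ and inner sides $\delta'$.

This face has a free parameter, the length $2h$ of its exterior diagonal. Its interior diagonal $vv'$ has length
\[
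p=\sqrt{\delta^2-h^2}-\sqrt{\delta'^2-h^2}\le\sqrt{\delta^2-\delta'^2}.
\]
For $\delta'$ close to $\delta$, the intermediate value theorem gives $h<p/2$ such that
\[
\frac p{2h}+\frac{\ell'}{\sqrt2\,\delta}=2.
\]
Take $f=2x+iy$ at the old vertices, and $f(v')=f(v)+\sqrt2\,\delta\,p/(2h)$. The displayed relation says exactly that $f$ is discrete holomorphic on both the inserted face and the kite.

As $\delta'\to\delta$, the inserted faces collapse onto the sides. Outside arbitrarily small neighbourhoods of the vertices, the new surface becomes bi-Lipschitz to the torus with constant tending to one. These neighbourhoods have small diameter and area, so distances and areas converge. Let $\delta\to0$, with $\delta'$ close enough to $\delta$ at each step. The limit $2x+iy$ is not holomorphic.
\end{proof}

In the last example, the exterior diagonal of each inserted face is much shorter than the distance between its ends in the surface. Condition (H4) excludes this. We do not know whether (H4) can be replaced by the sole requirement that no diagonal be shorter than the distance between its ends.

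\end{document}
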